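\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}

\def\bC{{\mathbb C}}
\def\bD{{\mathbb D}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\cF{{\mathscr F}}
\def\cR{{\mathscr R}}
\def\cO{{\mathscr O}}
\def\Sing{\mathop{\rm Sing}\nolimits}
\def\ord{\mathop{\rm ord}\nolimits}
\def\Fl{{\rm Fl}}
\def\Ram{{\rm Ram}}
\def\phi{\varphi}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}

\begin{document}

\title[Curves tangent to foliations of general type]{The theorems of Picard and Bogomolov fail for foliations of general type}
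\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Foliations; canonical singularities; Ahlfors currents; big Picard theorem; algebraic hyperbolicity; Green--Griffiths--Lang conjecture}
\subjclass[2020]{32H25, 32H30, 32S65, 32Q45.}

\begin{abstract}
We construct foliations with canonical singularities and ample canonical bundle whose tangent curves violate the big Picard theorem, the second main theorem and Bogomolov's boundedness theorem. The offending curves are Zariski dense, so no exceptional set restores these statements.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

According to Green--Griffiths, Lang and Vojta, a variety of general type should behave like a curve of genus at least two away from one exceptional subvariety. It should contain no other entire curves, maps from the punctured disc should extend across the puncture, and the degree of an algebraic curve should be bounded linearly by its genus. Foliations entered this subject with the following result \cite{Bo}.

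\begin{theorem}[Bogomolov]
On a surface of general type with $c_1^2>c_2$, the curves of any given geometric genus have bounded degree.
\end{theorem}

Its transcendental counterpart \cite{McQ} rests on an inequality for the canonical bundle $K_\cF$ of a foliation. This inequality makes no reference to the canonical bundle of the ambient surface.

\begin{theorem}[McQuillan]
Let $\cF$ be a foliation with reduced singularities on a smooth projective surface. If $\Phi$ is an Ahlfors current of a Zariski dense entire curve tangent to $\cF$, then
\begin{equation}\label{eq:taut}
[\Phi].K_\cF\leq 0.
\end{equation}
\end{theorem}

Gasbarri, Pacienza and Rousseau \cite{GPR} extended (\ref{eq:taut}) to maps from $\bC^p$ tangent to foliations of rank $p$. They treated smooth foliations and several classes of singular foliations of codimension one. They also proposed that the Green--Griffiths principle holds for all foliations, whatever the dimension of the source.

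\begin{conjecture}[Gasbarri--Pacienza--Rousseau]\label{conj}
If a foliation $\cF$ on a projective manifold $X$ has canonical singularities and $K_\cF$ is big, then one proper subvariety of $X$ contains the images of all non-degenerate maps $\bC^p\to X$ tangent to $\cF$.
\end{conjecture}

The case $\cF=T_X$ has recently seen decisive progress. OpenAI has announced proofs of Vojta's conjecture and of the geometric Lang conjecture \cite{OAI}. For surfaces of general type, Guo, Hou and Xie have obtained the Green--Griffiths--Lang conjecture, the big Picard theorem outside the exceptional set \cite[Theorem 1.1, Corollary 22.1]{GHX1}, and the sharp second main theorem \cite{GHX2}. One would therefore expect the same picture along the leaves of a foliation of general type, at least in rank two.

We show that this expectation is false, on the analytic side as well as on the algebraic side. We begin with the big Picard theorem. Write $\bD^*$ for the punctured unit disc.

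\begin{thma}
There exist a smooth projective fourfold $X$, a foliation $\cF$ of rank two on $X$ with canonical singularities and $K_\cF$ ample, and a Zariski dense holomorphic map $\bD^*\to X$ tangent to $\cF$ with an essential singularity at the origin.
\end{thma}

The phenomenon is also global. For a finite cover $\varpi:Y\to\bC$, let $N_\Ram(r)$ be the counting function of its ramification. For $f:Y\to X$ put
$$T_{f,r}(L)=\int_1^r\frac{dt}{t}\int_{|\varpi|<t}f^*c_1(L).$$
The usual tools of Nevanlinna theory apply to $Y$ as they do to $\bC$ when $N_\Ram$ is negligible with respect to the characteristic function (see \cite{PS}).

\begin{thmb}
Let $\epsilon>0$. The pair $(X,\cF)$ of Theorem A can be chosen with the following properties.
\begin{enumerate}
\item There are a connected double cover $Y\to\bC$ and a Zariski dense holomorphic map $f:Y\to X$ tangent to $\cF$ such that
$$N_\Ram(r)+\log r=O\big(T_{f,r}(K_\cF)^{\epsilon}\big).$$
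\item $(X,\cF)$ is a double cover of a foliated manifold $(Z,\cF_0)$ with canonical singularities. The map $f$ descends to a Zariski dense entire curve tangent to $\cF_0$, and all the Ahlfors currents of this curve satisfy $[\Phi].K_{\cF_0}>0$.
\end{enumerate}
\end{thmb}

By (1), the second main theorem for $K_\cF$ fails whatever the constant in front of the ramification term. By (2), the inequality (\ref{eq:taut}), on which the results of \cite{GPR} are built, does not extend to sources of dimension smaller than the rank. The same happens in every rank at least two (Remark \ref{rem:rank}).

For algebraic curves, Bogomolov's theorem fails outside every proper subvariety.

\begin{thmc}
There exists a foliation $\cF$ of rank three on a projective manifold $X$ of dimension eight, with canonical singularities and $K_\cF$ ample, having the following property. For every Zariski closed subset $V\subsetneq X$ there is an integer $g$ such that the irreducible curves $C\not\subset V$ of geometric genus $g$ tangent to $\cF$ have unbounded degree.
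\end{thmc}

Already in rank two, no inequality of Lang--Vojta type can hold.

\begin{thmd}
For every $k\geq1$ there exists a foliation $\cF$ of rank two on a smooth projective fivefold $X$, with canonical singularities and $K_\cF$ ample, having the following property. For every Zariski closed subset $V\subsetneq X$ there are irreducible curves $C_j\not\subset V$ tangent to $\cF$, of geometric genus $g_j$, such that
$$\lim_{j\to\infty}\frac{K_\cF.C_j}{(g_j+1)^k}=+\infty.$$
\end{thmd}

We do not settle Conjecture \ref{conj} itself, which concerns maps defined on all of $\bC^p$. It even holds for the fourfold of Theorem A (Proposition \ref{prop:brody}). Thus two forms of hyperbolicity modulo a subvariety, those of Brody and of Picard, which are expected to agree for projective varieties, differ for foliations. Theorem B also shows that a proof of Conjecture \ref{conj} must distinguish $\bC$ from its covers with negligible ramification.

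Here is the idea of the construction. A linear differential system in a variable $x$ moves the points of $\bP^m$, and hence also the hyperplanes. We let a hyperplane move according to the system, and we let a point move freely inside it. This defines a foliation of rank $m$. Its canonical bundle is positive in the direction of the hyperplane and negative in that of the point. A double cover whose branch locus involves \emph{only the point} makes it ample. Now suppose that the system has a solution which grows slowly. A moving hyperplane through this solution will in general grow fast. The resulting curve has large degree, but it lifts to the double cover with little ramification. It remains to find slow solutions which are Zariski dense, and to check that the singularities are canonical.

Section 2 describes the construction and Section 3 deals with the singularities. Theorems A and B are proved in Section 4, Theorems C and D in Section 5. Several ingredients come from earlier work. Double covers with quadratic tangencies were used to produce canonical singularities of codimension one foliations in \cite[\S6]{GPR}. The role of non-nilpotent linear parts is due to McQuillan and Panazzolo \cite{MP}. Our foliations contain a foliation by curves whose canonical bundle is not big, a situation known to obstruct the method of jet differentials \cite{DR}. For algebraic leaves of unbounded degree in families of foliations of rank one, see \cite{LN}.

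Our examples leave open the following questions.

\begin{question}
Do the big Picard theorem and the Lang--Vojta inequality hold, outside a proper subvariety, for foliations of general type of codimension one with canonical singularities?
\end{question}

\begin{question}
Is there an example as in Theorem C of rank two?
\end{question}

\section{Foliations and differential systems}

A foliation on a projective manifold $X$ is a saturated involutive subsheaf $\cF\subset T_X$, and $K_\cF=\det\cF^*$. A map is \emph{tangent} to $\cF$ if its image is not contained in $\Sing\cF$ and its derivative takes values in $\cF$ outside $\Sing\cF$.

\begin{definition}
The foliation $\cF$ has canonical singularities if the exceptional divisor $K_{\cF'}-\kappa^*K_\cF$ is effective for every birational morphism $\kappa:X'\to X$ of projective manifolds, $\cF'$ being the induced foliation.
\end{definition}

\subsection{The systems}
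Let $m\in\{2,3\}$. Let $\Lambda$ be a projective manifold of parameters, possibly a point. Put $M=\bP^1\times\Lambda$, and let $x$ be the coordinate on $\bP^1$. We are given an ample line bundle $L$ on $M$ and sections
$$0\neq v\in H^0(M,T_{M/\Lambda}\otimes L),\qquad \lambda_i,\beta_i\in H^0(M,L)\quad(1\leq i\leq m).$$
In a trivialization of $L$ we write $v=P\,\partial_x$, and we consider the equations
\begin{equation}\label{eq:sys}
Py_i'=\lambda_iy_i+\beta_i,\qquad 1\leq i\leq m.
\end{equation}
For the column vector $y=(1,y_1,\dots,y_m)$ they read $Py'=Ay$, where
$$A=\begin{pmatrix}0&&&\\ \beta_1&\lambda_1&&\\ \vdots&&\ddots&\\ \beta_m&&&\lambda_m\end{pmatrix}.$$
The dual system, for row vectors $\ell=(\ell_0,\dots,\ell_m)$, is $P\ell'=-\ell A$. Let $y$ solve (\ref{eq:sys}) and let $\phi_i\neq0$ solve $P\phi_i'=\lambda_i\phi_i$. Since $P(y_i/\phi_i)'=\beta_i/\phi_i$, the solutions of the dual system are
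\begin{equation}\label{eq:ell}
\ell=\Big(c_0-\sum_{i=1}^m\frac{c_iy_i}{\phi_i},\ \frac{c_1}{\phi_1},\dots,\frac{c_m}{\phi_m}\Big),\qquad c_0,\dots,c_m\in\bC.
\end{equation}
They satisfy $\ell y=c_0$.

Put $S=M\times\check\bP^m$, where $\check\bP^m$ is the space of hyperplanes. The equations $\dot\mu=v(\mu)$, $\dot\ell=-\ell A(\mu)$ define a section $\xi$ of $T_S\otimes L$. We call $\cR$ the foliation by curves which it generates.

We make three hypotheses.

\begin{enumerate}
\item[(H1)] At each zero $\mu$ of $v$, either some $\lambda_i(\mu)$ is nonzero, or $\mu$ is a simple zero of the restriction of $v$ to the fibre of $M\to\Lambda$. Moreover $\lambda_1$ vanishes identically on no component of $\{v=0\}$.

\item[(H2)] Each component of $\{v=0\}$ which dominates $\Lambda$ has the form $\{x=a\}$. For such an $a$ and for a Euclidean dense set of parameters, $\phi_1$ is not meromorphic in any root of a local coordinate at $a$.

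\item[(H3)] If $m=2$, then $\dim I\leq2$ and $\dim I_0\leq1$, where
\begin{align*}
I&=\{(\mu,[\ell])\in S:\ \ell_1\ell_2\neq0,\ \ell A(\mu)\in\bC\ell\},\\
I_0&=I\cap\{v(\lambda_1-\lambda_2)=0\}.
\end{align*}
\end{enumerate}
Note that $\lambda_1=\lambda_2$ on $I$, so $I_0$ does not depend on the trivialization of $L$.

\begin{lemma}\label{lem:R}
The zeros of $\xi$ have codimension at least two, so that $K_\cR=L$. At each of them the linear part of $\xi$ is not nilpotent.
\end{lemma}

\begin{proof}
At a zero of $\xi$ we have $v(\mu)=0$ and $\ell A(\mu)\in\bC\ell$. By (H1), $A$ is not scalar at the general point of any component of $\{v=0\}$. This gives the first assertion.

The linear part is block triangular. One block is the linear part of $v$, which has nonzero trace at a simple zero. The eigenvalues of the other block are, up to sign, the differences between one of the numbers $0,\lambda_1(\mu),\dots,\lambda_m(\mu)$ and the others. By (H1), one of the two blocks has a nonzero eigenvalue.
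\end{proof}

\subsection{The foliations}
Let $\Fl=\{([p],[\ell])\in\bP^m\times\check\bP^m:\ell p=0\}$ and $Z=M\times\Fl$. The projection $Z\to S$ is a $\bP^{m-1}$-bundle. Let $\cF_0$ be the inverse image of $\cR$. It is a foliation of rank $m$.

When $m=2$, we call a flag $([p],[\ell])$ \emph{stationary} if for some $\mu\in M$
\begin{equation}\label{eq:stat}
\ell A(\mu)\in\bC\ell\qquad\text{and}\qquad \ell\,v(A)(\mu)\,p=0.
\end{equation}
Here $v(A)$ is the derivative of $A$ along $v$ in any trivialization of $L$. A smooth hypersurface $\Delta\subset\bP^m$ of degree $2m+4$ is \emph{admissible} in the following cases:
\begin{itemize}
\item $m=3$, and no plane section of $\Delta$ has a point of multiplicity $\geq3$;
\item $m=2$, and no flex of $\Delta$ forms a stationary flag with its tangent line.
\end{itemize}

\begin{lemma}\label{lem:adm}
If $m=3$, a general surface of degree $10$ is admissible. If $m=2$, a general ${\rm PGL}_3$-translate of a smooth curve of degree $8$ is admissible.
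\end{lemma}

\begin{proof}
For $m=3$, multiplicity $\geq3$ at a given flag imposes six independent linear conditions on the equation, whereas $\dim\Fl=5$.

For $m=2$, if $(\mu,[\ell])\in I\setminus I_0$, then $\ell\,v(A)(\mu)$ is not a multiple of $\ell$. Hence (\ref{eq:stat}) and $\ell p=0$ determine $[p]$. By (H3), the stationary flags lie in a subvariety of dimension at most two of the threefold $\Fl$. A smooth curve of degree $8$ has finitely many flexes, and ${\rm PGL}_3$ is transitive on $\Fl$. The conclusion follows.
\end{proof}

Fix an admissible $\Delta=\{F=0\}$. Let $\Sigma\to\bP^m$ be the double cover $w^2=F(p)$, and put
$$X=M\times(\Sigma\times_{\bP^m}\Fl).$$
This is a $\bP^{m-1}$-bundle over $M\times\Sigma$, hence a projective manifold of dimension $2m+\dim\Lambda$. Let $\rho:X\to Z$ be the double cover and $\pi:X\to S$ the projection. We define $\cF$ as the inverse image of $\cR$ by $\pi$, or equivalently of $\cF_0$ by $\rho$.

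\begin{lemma}\label{lem:K}
Write $\cO(i,j)$ for the line bundles on $\bP^m\times\check\bP^m$. Then
$$K_{\cF_0}=L\boxtimes\cO(-m,1),\qquad K_\cF=\rho^*\big(L\boxtimes\cO(2,1)\big).$$
In particular $K_\cF$ is ample. If $\sigma_0$ is a local generator of $K_{\cF_0}$, then $\rho^*\sigma_0/w$ is a local generator of $K_\cF$.
\end{lemma}

\begin{proof}
The map $\pi$ is equidimensional. Its critical locus is a proper subset of the irreducible divisor $\{w=0\}$. Hence, outside a subset of codimension two, we have an exact sequence of bundles
$$0\to T_{X/S}\to\cF\to\pi^*\cR\to0.$$
Thus $K_\cF=K_{X/S}\otimes\pi^*L$, and similarly for $\cF_0$. Now $K_{Z/S}=\cO(-m,1)$ by adjunction, and $K_{X/Z}=\rho^*\cO(m+2,0)$ is the line bundle of the divisor $\{w=0\}$.
\end{proof}

Fix a parameter $\theta\in\Lambda$ and a solution $y$ of (\ref{eq:sys}). Take $\ell\neq0$ as in (\ref{eq:ell}) with $c_0=0$. We obtain a curve
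\begin{equation}\label{eq:gamma}
\gamma(x)=\big(x,\theta,[y(x)],[\ell(x)]\big)\in Z,
\end{equation}
whose projection to $S$ lies in a leaf of $\cR$. So $\gamma$ is tangent to $\cF_0$. Its lifts to $X$ are tangent to $\cF$, provided that $F(y)\not\equiv0$. They are obtained by extracting a square root of $F(y)$, which does not involve $\ell$.

\subsection{A density criterion}
The next lemma is a variant of the Kolchin--Ostrowski theorem \cite{Ko}. Let $\mathbb K=\bC(\Lambda)(x)$, with the derivation $\partial_x$.

\begin{lemma}\label{lem:dense}
Assume that:
\begin{enumerate}
\item[(a)] none of the equations (\ref{eq:sys}) has a solution in $\mathbb K$;
\item[(b)] if $n\in\bZ^m\setminus\{0\}$ and $\sum n_i=0$, then $\sum n_i\lambda_i/P$ is not the logarithmic derivative of an element of $\mathbb K^*$.
\end{enumerate}
Then every proper ideal of $\mathbb K[Y_1,\dots,Y_m]$ stable under the derivation
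$$D=P\partial_x+\sum(\lambda_iY_i+\beta_i)\partial_{Y_i}$$
is zero.
\end{lemma}

\begin{proof}
Order the monomials by total degree, then lexicographically. In a nonzero stable ideal choose a monic element $Q$ with smallest leading monomial $Y^\alpha$. The polynomial $DQ-(\sum\alpha_i\lambda_i)Q$ belongs to the ideal and involves only smaller monomials, so it vanishes.

Let $c$ be the coefficient in $Q$ of another monomial $Y^{\alpha'}$ of the same total degree. Then $Pc'=\sum(\alpha_i-\alpha_i')\lambda_i\,c$, and $c=0$ by (b). If some $\alpha_i$ is positive, the coefficient $c$ of $Y^\alpha/Y_i$ therefore satisfies $Pc'-\lambda_ic+\alpha_i\beta_i=0$. Then $-c/\alpha_i$ contradicts (a). Hence $Q=1$.
\end{proof}

\section{Canonical singularities}

This section is devoted to the following statement.

\begin{theorem}\label{thm:can}
Assume {\rm(H1)}, {\rm(H2)} and {\rm(H3)}, and let $\Delta$ be admissible. Then $\cF$ and $\cF_0$ have canonical singularities.
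\end{theorem}

Let $\kappa:X'\to X$ be a birational morphism of projective manifolds, let $E\subset X'$ be a prime divisor, and put $\psi=\pi\circ\kappa$. Let $e$ be a general point of $E$ and $s=\psi(e)$. At $e$ the divisor $E$ is smooth and $\cF'$ is regular. Either $E$ is invariant, or $\cF'$ is transverse to $E$ at $e$.

Let $\sigma$ generate $K_\cF$ at $\kappa(e)$, and regard it as a meromorphic section of $K_{\cF'}$. We have to show that $\ord_E\sigma\geq0$.

\subsection{The invariant case}
Suppose that $E$ is invariant. For every nonzero meromorphic germ $g$ at $e$, the restriction of $d\log g$ to $\cF'$ has no pole along $E$. So it is enough to write $\sigma$ as a wedge product of such forms, multiplied by a function without pole along $E$. We first treat the double cover.

\begin{lemma}\label{lem:log}
Let $h(u,c)$ be a holomorphic germ at $0\in\bC^k\times\bC^q$. Suppose that $h(u,0)$ has multiplicity at most two at $0$ and that $\{w^2=h\}$ is smooth. At any point of this hypersurface over $0$ there are nonzero holomorphic germs $g_0,\dots,g_k$ such that
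$$\frac{du_1\wedge\dots\wedge du_k}{w}\equiv g_0\,d\log g_1\wedge\dots\wedge d\log g_k\pmod{dc_1,\dots,dc_q}.$$
\end{lemma}

\begin{proof}
A change of the coordinates $u$ depending on $c$ multiplies the left side by a unit, and $du_i=u_i\,d\log u_i$. If the multiplicity is zero, $w$ is a unit and we are done. If it is one, we may take $u_1=h$, and then $du_1/w=2w\,d\log w$.

If it is two, the Morse lemma with parameters allows us to assume that $h=u_1^2+h_1(u_2,\dots,u_k,c)$. Smoothness gives $h_1\neq0$, so the germ $w+u_1$ is nonzero. Modulo $du_2,\dots,du_k$ and the $dc_i$ we have $w\,dw\equiv u_1\,du_1$. Hence $du_1/w\equiv d\log(w+u_1)$.
\end{proof}

Let $h$ be a local equation of the branch divisor of $\rho$ at a point $z=(\mu,[p],[\ell])\in Z$.

\begin{lemma}\label{lem:mult}
At least one of the following holds.
\begin{enumerate}
\item The restriction of $h$ to the fibre of $Z\to S$ has multiplicity at most two at $z$.
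\item $\xi(\mu,[\ell])\neq0$, and the restriction of $h$ to the leaf of $\cF_0$ has multiplicity at most two at $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) fails, then $m=2$ and $[p]$ is a flex of $\Delta$ with tangent $[\ell]$. So (\ref{eq:stat}) fails at $\mu$. Since (\ref{eq:stat}) holds at every zero of $\xi$, we get $\xi(\mu,[\ell])\neq0$.

Choose affine coordinates $(u,u')$ centred at $[p]$ in which the line is $u'=0$. Then $\Delta$ is a graph $u'=O(u^3)$. Along the trajectory of $\xi$ through $(\mu,[\ell])$, write the line $[\ell(t)]$ as $u'=a_1(t)u+a_0(t)$. The pair $(t,u)$ is a coordinate system on the leaf of $\cF_0$, and up to a unit
$$h=a_1(t)u+a_0(t)+O(u^3).$$
Suppose that the multiplicity is at least three. Then $\dot a_0(0)=\dot a_1(0)=0$, which means that $\ell A(\mu)\in\bC\ell$. Moreover $a_0(t)$, which is $\ell(t)p$ up to a unit, vanishes to order at least three. Thus at $t=0$
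$$0=\ddot\ell\,p=\ell A^2p-\ell\,v(A)\,p=-\ell\,v(A)\,p.$$
This is (\ref{eq:stat}), a contradiction.
\end{proof}

The singularities of $\cR$ are handled by the following form of the criterion of \cite{MP}. We trivialize $L$ near $s$.

\begin{lemma}\label{lem:nil}
There is a nonzero $g\in\cO_{S,s}$ with $\ord_E\psi^*(\xi g)\leq\ord_E\psi^*g$.
\end{lemma}

\begin{proof}
Put $\nu(g)=\ord_E\psi^*g$ and let $\mathfrak m$ be the maximal ideal. If the lemma fails, then $\nu(\xi^jg)\geq j$ for all $g$ and $j$. In particular $\xi(s)=0$.

Since $\psi$ is dominant, the pull-back of a local volume form of $S$ vanishes along $E$ to some finite order $j_0$. Any $g\in\mathfrak m\setminus\mathfrak m^2$ belongs to a coordinate system, so $\nu(g)\leq j_0+1$. It follows that $\xi^{j_0+2}\mathfrak m\subset\mathfrak m^2$. The linear part of $\xi$ at $s$ is then nilpotent, contrary to Lemma \ref{lem:R}.
\end{proof}

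We now apply Lemma \ref{lem:mult} at $z=\rho\kappa(e)$. In case (2), take foliated coordinates $(u,c)$ for $\cF_0$, the $c_i$ being first integrals. By Lemma \ref{lem:K} we may take $\sigma=du_1\wedge\dots\wedge du_m/w$. Lemma \ref{lem:log} gives the required expression.

In case (1), take coordinates $c$ on $S$ and fibre coordinates $u$. Let $\tau$ be the generator of $K_\cR$ dual to $\xi$. We may take
$$\sigma=\frac{du_1\wedge\dots\wedge du_{m-1}}{w}\wedge\tau.$$
On $\cF$ each $dc_i$ is a multiple of $\tau$, and $\tau=(g/\xi g)\,d\log g$ with $g$ as in Lemma \ref{lem:nil}. Therefore Lemma \ref{lem:log} gives
$$\sigma=g_0\,\frac{g}{\xi g}\;d\log g_1\wedge\dots\wedge d\log g_{m-1}\wedge d\log g.$$
In both cases $\ord_E\sigma\geq0$.

\subsection{The transverse case}
Suppose now that $\cF'$ is transverse to $E$ at $e$.

\begin{lemma}
The set $\psi(E)$ is not contained in $\{v=0\}$.
\end{lemma}

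\begin{proof}
Integrating a local section of $\cF'$ transverse to $E$, we get coordinates $(t,e')$ near $e$ with $E=\{t=0\}$, in which the discs $e'={\rm const}$ are tangent to $\cF'$. Their images under $\psi$ are tangent to $\cR$ wherever $\xi\neq0$, and the projection to $\Lambda$ is constant on each of them. Since $\psi$ is dominant, $E$ dominates $\Lambda$.

If $\psi(E)\subset\{v=0\}$, then by (H2) the function $x$ takes a constant value $a$ on $E$. Since $e$ is general, we may change $t$ so that a local coordinate at $a$ pulls back to $t^n$. For a general small $t_0\neq0$, the map $e'\mapsto\psi(t_0,e')$, with values in $\Lambda\times\check\bP^m$, is a submersion somewhere. Hence, for an open set of parameters, all solutions $[\ell]$ with initial value in some open set are holomorphic functions of $t$, including at $t=0$.

Take two such solutions (\ref{eq:ell}) with the same $c_1,\dots,c_m$, where $c_1\neq0$, and with different values of $c_0$. The two ratios $\ell_0/\ell_1$ differ by a nonzero constant multiple of $\phi_1$. So $\phi_1$ is meromorphic in $t$, contrary to (H2).
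\end{proof}

In particular $\cR$ is regular at $s$. Let $c_1,\dots,c_q$, with $q=\dim S-1$, be the components of a local submersion defining it. The form $\pi^*(dc_1\wedge\dots\wedge dc_q)$ defines $\cF$ and has no zeros in codimension one. So it generates the determinant of the conormal sheaf of $\cF$.

The functions $\psi^*c_i$ are first integrals of $\cF'$. In foliated coordinates $(u',c')$ at $e$, the pull-back of our form is therefore $J(c')\,dc'_1\wedge\dots\wedge dc'_q$, with $J\neq0$. As $E$ is transverse to $\cF'$, we have $\ord_EJ=0$. Consequently
$$\ord_E\sigma=\ord_EK_{X'/X}-\ord_EJ\geq0.$$
This proves Theorem \ref{thm:can} for $\cF$. For $\cF_0$ the proof is the same, using $Z\to S$ in place of $\pi$ and the generator $du_1\wedge\dots\wedge du_{m-1}\wedge\tau$ at every point. \qed

\section{Transcendental curves}

\subsection{The example}
Let $m=2$, let $\Lambda$ be a point, and fix an integer $N\geq2$. Put
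$$\phi_1=\exp(x+x^{-N}),\quad\phi_2=\phi_1^{-1},\quad P=x^{N+1},\quad\lambda_1=-\lambda_2=x^{N+1}-N.$$
Then $P\phi_i'=\lambda_i\phi_i$. Let $y_i$ be the sum of the terms of nonnegative degree in the Laurent expansion of $\phi_i$ on $\bC^*$. It is an entire function, and $y_i-\phi_i$ is holomorphic and vanishes at infinity. In particular
\begin{equation}\label{eq:growth}
|y_i(x)|\leq Ce^{|x|}\qquad(x\in\bC).
\end{equation}
Define
$$\beta_i:=Py_i'-\lambda_iy_i=P(y_i-\phi_i)'-\lambda_i(y_i-\phi_i).$$
This function is entire and is $O(|x|^N)$ at infinity, so it is a polynomial of degree at most $N$. It is nonzero. Otherwise the entire function $y_i$ would be a constant multiple of $\phi_i$, hence zero, and $\phi_i$ would vanish at infinity.

We view $v=P\partial_x$ and the $\lambda_i,\beta_i$ as sections twisted by $L=\cO_{\bP^1}(N+1)$. Let us check the hypotheses.

The zeros of $v$ are $0$ and $\infty$. At both points $\lambda_1$ is nonzero and $\phi_1$ has an essential singularity. This gives (H1) and (H2). The equation $\lambda_1=\lambda_2$ has finitely many roots, which are simple and lie in $\bC^*$. Thus $\dim I\leq2$ and $I_0=\emptyset$, which gives (H3).

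\begin{lemma}\label{lem:gamma}
The curve $\gamma:\bC^*\to Z$ given by (\ref{eq:gamma}) with $c_1=c_2=1$ is Zariski dense.
\end{lemma}

\begin{proof}
We verify the assumptions of Lemma \ref{lem:dense}. A rational solution of (\ref{eq:sys}) has no pole in $\bC^*$. It has no pole at $0$ either, because the term $\lambda_iy_i$ would have a pole of higher order than the other terms. So it is a polynomial. But $P\partial_x-\lambda_i$ sends nonzero polynomials to polynomials of degree at least $N+1$, whereas $\beta_i\neq0$ has degree at most $N$. This proves (a). Condition (b) holds because $(\lambda_1-\lambda_2)/P$ has a multiple pole.

The polynomials over $\bC(x)$ vanishing at $(y_1,y_2)$ form a proper $D$-stable ideal. Hence $x,y_1,y_2$ are algebraically independent. These three functions are holomorphic at $0$. The function $\ell_2/\ell_1=\phi_1^2$ has an essential singularity there, so it is transcendental over $\bC(x,y_1,y_2)$. As $\dim Z=4$, the lemma follows.
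\end{proof}

By Lemma \ref{lem:adm} we can choose an admissible $\Delta$ which avoids $[y(0)]$ and meets the curve $[y]$ transversally at some $x\neq0$. Indeed, the last condition defines a nonempty Euclidean open set of translates, and the other conditions hold on a dense Zariski open set. By Lemma \ref{lem:K} and Theorem \ref{thm:can}, the foliation $\cF$ on the fourfold $X$ has canonical singularities and $K_\cF$ is ample.

\begin{proof}[Proof of Theorem A]
The function $F(y(x))$ has a holomorphic square root on a disc about $0$. Over the punctured disc, $\gamma$ therefore lifts to $X$. The lift is tangent to $\cF$, and it is Zariski dense by Lemma \ref{lem:gamma}. It does not extend to $0$, since the rational function $\ell_2/\ell_1$ pulls back to $\phi_1^2$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Take $N>1/\epsilon$, and consider the Zariski dense entire curve $f_0(z)=\gamma(e^z)$. Let $T_1,T_2,T_3$ be the characteristic functions of its projections to $\bP^1$, $\bP^2$ and $\check\bP^2$. We have $T_1(r)=O(r)$, and $T_2(r)=O(e^r)$ by (\ref{eq:growth}).

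Along $f_0$, the ratio $\ell_2/\ell_1$ is the entire function $G=\exp(2e^z+2e^{-Nz})$. The Poisson--Jensen formula gives, for $r>1$,
$$T(r,G)\geq\frac{1}{2r}\log|G(1-r)|\geq\frac{e^{N(r-1)}}{r}.$$
Therefore $T_3(r)\geq e^{N(r-1)}/r-O(1)$, and $T_1+T_2=o(T_3)$.

By Lemma \ref{lem:K},
$$T_{f_0,r}(K_{\cF_0})=(N+1)T_1-2T_2+T_3+O(1).$$
If we normalize Ahlfors currents by $T_1+T_2+T_3$, each of them satisfies $[\Phi].K_{\cF_0}=1$. Together with Theorem \ref{thm:can}, this proves (2).

Let $Y$ be the normalization of the curve $w^2=F(y(e^z))$. It is connected, because the right side has a simple zero. The map $f_0$ lifts to a Zariski dense map $f:Y\to X$ tangent to $\cF$. By Jensen's formula and (\ref{eq:growth}) we have $N_\Ram(r)=O(e^r)$. On the other hand $T_{f,r}(K_\cF)\geq T_3(r)-O(1)$ by Lemma \ref{lem:K}. Since $N\epsilon>1$, this proves (1).
\end{proof}

\begin{remark}\label{rem:rank}
Let $\Gamma$ be a smooth projective curve and $j\geq1$. The proof of Theorem \ref{thm:can} applies to the inverse images of $\cF$ and $\cF_0$ on $X\times\Gamma^j$ and $Z\times\Gamma^j$: one adds the coordinates of $\Gamma^j$ to the $u_i$. These foliations have rank $j+2$. If $\Gamma$ has genus two, we obtain Theorem A for a map of maximal rank from $\bD^*\times\bD^j$. If $\Gamma$ is elliptic, the product of $f_0$ with the universal cover of $\Gamma^j$ is a Zariski dense map from $\bC^{j+1}$ which violates (\ref{eq:taut}).
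\end{remark}

\subsection{Entire curves in the example}
The next statement is not used elsewhere. It relies on \cite[Theorem 1.1]{GHX1}: a smooth projective surface of general type has finitely many rational and elliptic curves, and they contain all its entire curves.

\begin{proposition}\label{prop:brody}
The entire curves in $X$ tangent to $\cF$ lie in a fixed divisor.
\end{proposition}

\begin{proof}
The surface $\Sigma$ is a double plane branched along a smooth octic, so it is of general type. Consider the divisor of $X$ formed by $\{x=0\}$, $\{x=\infty\}$, $\{p_0=0\}$ and the inverse images of the rational and elliptic curves of $\Sigma$. A tangent entire curve not contained in it has constant projection to $\Sigma$, lying over some $p=(1,p_1,p_2)$.

Along this curve $x$ is not constant, since $\cR$ is transverse to the fibres of $x$ over $\bC^*$. So some nonzero solution (\ref{eq:ell}) satisfies $\ell p\equiv0$, that is,
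$$c_0+c_1(p_1-y_1)\phi_1^{-1}+c_2(p_2-y_2)\phi_1\equiv0.$$
But $\phi_1$ is transcendental over $\bC(y_1,y_2)$ and the $y_i$ are not constant. Hence $c_0=c_1=c_2=0$, a contradiction.
\end{proof}

\section{Algebraic curves}

\subsection{The examples}
Consider the system, with parameters $b$ and $\delta$,
\begin{equation}\label{eq:alg}
\begin{aligned}
x(x-1)\,y_1'&=(\delta x-2b)\,y_1+1,\\
x(x-1)\,y_2'&=(\delta-bx)\,y_2+x,\\
x(x-1)\,y_3'&=(\delta x-b)\,y_3+1.
\end{aligned}
\end{equation}
Here we may take
\begin{equation}\label{eq:phi}
\phi_1=x^{2b}(x-1)^{\delta-2b},\qquad\phi_2=x^{-\delta}(x-1)^{\delta-b}.
\end{equation}
We homogenize by $x=x_1/x_0$ and $[b:\delta:\eta]\in\bP^2$, with $L=\cO(1,1)$ on $\bP^1\times\bP^2$. Thus
\begin{gather*}
v=\eta x_0\cdot x(x-1)\partial_x,\qquad(\beta_1,\beta_2,\beta_3)=\eta\,(x_0,x_1,x_0),\\
(\lambda_1,\lambda_2,\lambda_3)=(\delta x_1-2bx_0,\ \delta x_0-bx_1,\ \delta x_1-bx_0).
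\end{gather*}
We use these data in two ways.

\emph{Case C.} We take $m=3$ and $\Lambda=\bP^2$.

\emph{Case D.} We take $m=2$ and $\Lambda=\bP^1$. We keep the first two equations and pull them back by the map $\delta\mapsto[\delta^{k+1}+1:\delta:1]$. This map sends $\infty$ to $[1:0:0]$.

In both cases the functions $1,b,\delta$ on $\Lambda$ are linearly independent over $\bC$.

\begin{lemma}
In both cases {\rm(H1)}, {\rm(H2)}, {\rm(H3)} and the assumptions of Lemma \ref{lem:dense} hold.
\end{lemma}

\begin{proof}
(H1). For $\eta\neq0$, the zeros of $v$ are $x=0,1,\infty$, and they are simple. Let $\eta=0$, so that $(b,\delta)\neq(0,0)$. In Case C, the vanishing of all the $\lambda_i$ would give $bx_0=\delta x_1=0$ and $\delta x_0=bx_1$, which forces $b=\delta=0$. In Case D we have $(\lambda_1,\lambda_2)=(-2x_0,-x_1)$, which never vanishes. The formula for $\lambda_1$ shows that it vanishes identically on no component of $\{v=0\}$.

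(H2). The exponents of $\phi_1$ at $0,1,\infty$ are $2b$, $\delta-2b$ and $-\delta$. They are non-constant functions on $\Lambda$, so they take values outside $\bQ$ on a dense set.

(H3). In Case D the matrix $A$ is nowhere scalar. Hence the fibres of $I\to M$ have dimension at most one. In affine coordinates
$$\lambda_1-\lambda_2=(b+\delta)x-(2b+\delta).$$
Since $b$ and $\delta$ have no common zero, the locus $\lambda_1=\lambda_2$ is the graph of a non-constant map $\Lambda\to\bP^1$. On this graph $v(\lambda_1-\lambda_2)=x(x-1)(b+\delta)$ has finitely many zeros. Thus $\dim I\leq2$ and $\dim I_0\leq1$.

(a). Consider the third equation of (\ref{eq:alg}) over $\mathbb K$, in either case. A rational solution has no finite pole outside $\{0,1\}$. A pole of order $j$ at $0$ would give $j=-b$, and one at $1$ would give $j=b-\delta$. Both are impossible, so the solution is a polynomial. The operator $x(x-1)\partial_x-(\delta x-b)$ acts by
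\begin{equation}\label{eq:op}
x^j\longmapsto(j-\delta)x^{j+1}+(b-j)x^j.
\end{equation}
Over $\bC(\Lambda)$ it raises the degree of every nonzero polynomial, so $1$ is not in its image. The first equation is treated in the same way, with $2b$ in place of $b$. The second is transformed into the third by $x\mapsto1/x$.

(b). The residue of $\sum n_i\lambda_i/P$ at $0$ is $(2n_1+n_3)b-n_2\delta$, where $n_3=0$ in Case D. If it is an integer, then $n_2=2n_1+n_3=0$. Together with $\sum n_i=0$, this gives $n=0$.
\end{proof}

By Lemma \ref{lem:K} and Theorem \ref{thm:can} we obtain foliations with canonical singularities and ample canonical bundle. In Case C the rank is three and $\dim X=8$. In Case D the rank is two and $\dim X=5$.

\subsection{Curves of small genus and large degree}
Call a parameter $\theta\in\Lambda$ \emph{integral} if $\eta=1$ and $b>\delta\geq1$ are integers. For such $\theta$, the operator (\ref{eq:op}) preserves the space of polynomials of degree at most $\delta$. It is triangular on this space, with nonzero diagonal entries $b-j$. Let $U_{b,\delta}$ be the preimage of $1$. Then
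$$y_1=U_{2b,\delta}(x),\qquad y_2=U_{b,\delta}(1/x),\qquad y_3=U_{b,\delta}(x)$$
solve (\ref{eq:alg}). The map $[y]:\bP^1\to\bP^m$ has degree at most $2\delta$, \emph{however large $b$ is}. We denote by $G_\theta\subset M\times\bP^m$ its graph over $\bP^1\times\{\theta\}$.

\begin{lemma}\label{lem:graphs}
If a set $\Theta$ of integral parameters is Zariski dense in $\Lambda$, then $\bigcup_{\theta\in\Theta}G_\theta$ is Zariski dense in $M\times\bP^m$.
\end{lemma}

\begin{proof}
Consider the polynomials in the affine coordinates of $\Lambda$ and in $x,Y_1,\dots,Y_m$ which vanish on this union. They form an ideal stable under $D$. By the density of $\Theta$, it contains no nonzero polynomial independent of the $Y_i$. So it generates a proper $D$-stable ideal of $\mathbb K[Y_1,\dots,Y_m]$, which is zero by Lemma \ref{lem:dense}.
\end{proof}

Let $V\subsetneq X$ be Zariski closed. We enlarge it so that it contains $\Sing\cF$ and $\{w=0\}$. Let $V'\subset M\times\bP^m$ be the set of points whose fibre in $Z$ is contained in $\rho(V)$. It is a proper closed subset.

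\begin{lemma}\label{lem:curves}
If $\theta$ is integral and $G_\theta\not\subset V'$, there is an irreducible curve $C\not\subset V$ tangent to $\cF$ whose geometric genus and degree satisfy
$$g(C)<10\,\delta,\qquad K_\cF.C\geq2b+\delta.$$
\end{lemma}

\begin{proof}
Choose a point of $G_\theta\setminus V'$ with $x\neq0,1,\infty$. When $(c_1,\dots,c_m)$ ranges over $(\bC^*)^m$, the curves (\ref{eq:gamma}) pass through a dense subset of the fibre of $Z$ over this point. So one of them, say $\gamma$, is not contained in $\rho(V)$. The $\phi_i$ are rational functions of $x$, hence $\gamma$ is a morphism $\bP^1\to Z$. It is an embedding, its first coordinate being $x$.

Let $C$ be an irreducible component of $\rho^{-1}(\gamma(\bP^1))$ dominating $\gamma(\bP^1)$. It is tangent to $\cF$ and is not contained in $V$. Its normalization is a cover of $\bP^1$ of degree at most two, with at most $(2m+4)\cdot2\delta\leq20\,\delta$ branch points. This bounds the genus.

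By (\ref{eq:phi}), the ratio $\ell_2/\ell_1$ is a nonzero constant times $x^{2b+\delta}(x-1)^{-b}$. So $[\ell]:\bP^1\to\check\bP^m$ has degree at least $2b+\delta$. Lemma \ref{lem:K} gives the bound on $K_\cF.C$.
\end{proof}

\begin{proof}[Proof of Theorem C]
We are in Case C. Suppose that for each $\delta\geq1$ we had $G_\theta\subset V'$ for all large integers $b$. These parameters are Zariski dense in $\bP^2$, which contradicts Lemma \ref{lem:graphs}. So for some $\delta$ there are infinitely many $b$ with $G_\theta\not\subset V'$. The corresponding curves of Lemma \ref{lem:curves} have genus less than $10\,\delta$, and their degrees tend to infinity. Infinitely many of them have the same genus.
\end{proof}

\begin{proof}[Proof of Theorem D]
We are in Case D, where every infinite set of parameters is Zariski dense. By Lemma \ref{lem:graphs}, $G_\theta\not\subset V'$ for all large integers $\delta$. The corresponding curves $C_\delta$ of Lemma \ref{lem:curves} satisfy
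$$\frac{K_\cF.C_\delta}{(g(C_\delta)+1)^k}\geq\frac{2\,\delta^{k+1}}{(10\,\delta)^k},$$
and the right side tends to infinity with $\delta$.
\end{proof}

\end{document}
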